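\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hamb}{H_{\mathrm{amb}}}
\newcommand{\Coeff}{\mathrm{Coeff}}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{\large\textbf{GENUS 1 GROMOV-WITTEN INVARIANTS OF FANO COMPLETE INTERSECTIONS WITH ARBITRARY INSERTIONS}}
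\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reconstruct the genus 1 Gromov-Witten invariants, with arbitrary insertions, of all smooth Fano complete intersections of dimension $\geq3$ in projective spaces. The tool is an explicit system of linear constraints with hypergeometric coefficients, which removes primitive insertions without raising the genus. For the cubic fourfold, and only there, the proof uses the recently announced Virasoro constraints.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X\subset\PP^{N-1}$ be a smooth complete intersection of dimension $n\geq3$ and multidegree $\mathbf d=(d_1,\dots,d_r)$, where $d=d_1\geq\dots\geq d_r\geq2$, and let $\nu=N-\sum d_i$. The cohomology of $X$ is the sum of its ambient part $\Hamb$ and its primitive part $V$. For $\nu=0$ the genus 1 Gromov-Witten invariants are known from the work of Zinger \cite{Zin08,Zin09} and Popa \cite{Pop}. We assume $\nu\geq1$.

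Hu \cite{Hu22} found a formula for the genus 1 invariants with one marked point. From these and the genus 0 invariants he reconstructed the genus 1 invariants with ambient insertions. His recursion needs new initial values for each number of primitive insertions. He determined them for cubics of dimension $\neq4$ and for odd dimensional intersections of two quadrics, and the other non-semisimple cases stayed open. Initial values with primitive insertions also remain in the work of Guo, Zhang and Zhou \cite[Remark 3.10]{GZZ} on the genus 1 Virasoro conjecture. Individual invariants can be computed by the algorithm of \cite{ABPZ}, and above a degree bound by that of Fan and Lee \cite{FL17,FL18}. Both pass through the positive genus theories of other varieties.

Our first result removes the restriction on $X$ from \cite[Theorem 1.2]{Hu22}.

\begin{theorem}\label{thm-main}
For every smooth Fano complete intersection $X$ of dimension $\geq3$, all genus 1 Gromov-Witten invariants of $X$ are obtained by explicit recursions from its genus 0 invariants and its one-point genus 1 invariants.
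\end{theorem}

To state the recursions, put $\hat c=n-2\nu/d$. Then $\hat c<2$ exactly for quadrics, intersections of two quadrics and cubic threefolds, where Theorem \ref{thm-main} is known. We have $\hat c=2$ exactly for cubic fourfolds and for $\mathbf d=(2,2,2)$.

Let $h$ be the hyperplane class, $\star$ the small quantum product, and $\tilde h=h+\delta_{\nu,1}q\prod d_i!$. Let $w(z)\in q^{-1/d}\Hamb[q^{\pm1}][[z]]$ be the solution of
\begin{equation}\label{eq-w}
zq\partial_qw=\tilde h\star w,\qquad
(w,1)=q^{-1/d}\sum_{k\geq0}\frac{(1/d)_k^N}{\prod_{i}(d_i/d)_{d_ik}}\Big(\frac{(-z)^\nu}{q}\Big)^k,
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. Take dual bases $e_a,e^a$ of $H^*(X)$, and write $x(z)=\sum x_iz^i=\sum x_i^ae_az^i$. The ancestor potential is
\[
\cA=\exp\sum_g\hbar^{g-1}F_g,\qquad
F_g=\sum_{2g-2+l>0}\frac1{l!}\langle x(\bpsi),\dots,x(\bpsi)\rangle_{g,l},
\]
where $\bpsi$ is pulled back from $\Mbar_{g,l}$ and degree $\beta$ is weighted by $q^\beta$. For a cohomology valued power series $u(z)$ set
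\[
\Phi(z)=x(z)-z+\hbar\sum_{i,a}(-z)^{-i-1}e^a\frac{\partial}{\partial x_i^a},\qquad
J_u(z)=\big(u(-z),\Phi(z)\big),
\]
and let $j_u(z)$ be the value of $\cA^{-1}J_u(z)\cA$ at $\hbar=0$. For $\gamma\in V$ and $m\geq0$ define
\begin{gather}
\sum_{g\geq0}\hbar^g\Psi_g^m=\cA^{-1}\,\Coeff_{z^{-m}}\{J_w(z)J_\gamma(-z)\}\,\cA,\label{eq-Psi}\\
K_1=\Coeff_{z}\{j_w(z)j_\gamma(-z)\},\qquad K_2=\Coeff_{z^2}\{j_w(z)j_w(-z)\}.\label{eq-K}
\end{gather}

\begin{theorem}\label{thm-constraints}
Suppose $\hat c\geq2$, and let $\gamma\in V$.
\begin{enumerate}
\item[(i)] If $(3-\hat c)g<m+1$, then $\Psi_g^m=0$. This covers $g=0$, it covers $g=1$ unless $(\hat c,m)=(2,0)$, and it covers all $g$ if $\hat c\geq3$.
\item[(ii)] If $\mathbf d=(2,2,2)$, then $\Psi_1^0=\kappa K_1/K_2$ for a constant $\kappa$ depending only on $n$.
\item[(iii)] If $X$ is a cubic fourfold, then $\Psi_1^0=0$.
\end{enumerate}
\end{theorem}

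The constant $\kappa$ is fixed by one invariant of degree 1, and it can be nonzero (Remark \ref{rem-check}). The constraints express each invariant with a primitive insertion through invariants with ambient insertions of the same or lower genus (Proposition \ref{prop-recursion}). In genus 0 this is an unconditional linear recursion, whereas the general algorithm of \cite{Hu15} depends on the double root recursion conjecture.

To prove (i) and (ii), we realize $X$ as a divisor and localize on the deformation to its normal cone. This master space, and the idea of playing a dimension bound on it against localization, are due to Fan and Lee. We organize the localization as in \cite{Giv01,CGT}; see also \cite{OAIb}. The new point is that $w$ extends to a flat section on the master space whose coefficients are Laurent polynomials in a certain Novikov variable $y$. A nonzero $\Psi_g^m$ would force a pole at $y=-1$.

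Part (iii), and hence Theorem \ref{thm-main} for the cubic fourfold, relies on the Virasoro constraints of the preprint \cite{OAIa}, which we quote as Theorem \ref{thm-virasoro}. Nothing else depends on them. We do not decide Hu's question whether tautological relations and monodromy invariance alone fix the initial values.

Section \ref{sec-recap} recalls the formalism. Section \ref{sec-master} treats the master space. Parts (i) and (ii) are proved in Section \ref{sec-poles}, part (iii) in Section \ref{sec-cubic}, and Theorem \ref{thm-main} in Section \ref{sec-reconstruction}.

\section{Recap of ancestor potentials}\label{sec-recap}

Until the proof of Theorem \ref{thm-main} we assume $\hat c\geq2$. Then the monodromy group of $X$ is Zariski dense in $\mathrm O(V)$ or $\mathrm{Sp}(V)$, and $\tilde h\star V=0$; see \cite[\S3, \S6]{Hu15}. Odd classes are always multiplied by odd scalars, so all vectors are even and no Koszul signs appear. We use complex degrees, with $\deg z=1$, $\deg q=\nu$ and $\deg x_i^a=1-i-\deg e_a$.

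By a \emph{theory} we mean a Gromov-Witten theory, possibly equivariant or twisted, at a point $\tau$ of its state space $H$. Define $S(z)$ by $(S(z)a,b)=(a,b)+\lla a/(z-\psi),b\rra_0$, so that $S^*(-z)S(z)=1$. For $a\in H$ put
\[
\xi_a=\sum_{i,b}\big(a\star x_{i+1}-\delta_{i,0}\,a,\ e^b\big)\frac{\partial}{\partial x_i^b},\qquad
\Xi_a=\xi_a+\frac{(a\star x_0,x_0)}{2\hbar}.
\]
Let $\partial$ be the logarithmic derivative in the Novikov variable dual to a divisor $D$, and let $a_\partial=D+\partial\tau$. We call $u(z)$ \emph{flat} if $z\partial u=a_\partial\star u$ for all such $\partial$. We use the following standard facts \cite{Giv01}, \cite[Appendix 2]{CG}.

\begin{enumerate}
\item[(A)] $z\partial S=a_\partial\star S-SD$, $\ \Xi_1\cA=0$, and $(\partial+\Xi_{a_\partial})\cA=-\langle a_\partial\rangle_{1}\cA$. The last equation also holds when $\partial$ is the derivative of the base point in any direction $a_\partial$.
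\item[(B)] The first derivatives of $F_g$ are homogeneous of degree $1-2g$ in $x-z$.
\item[(C)] A power series $R(z)$ with $R^*(-z)R(z)=1$ acts on potentials by an operator $\hat R$, and $\hat RJ_u=J_{Ru}\hat R$. The Lagrangian cone of $\hat R\cA$ is the image under $R$ of the cone of $\cA$. If a point of the former has coordinate $x$, we write $x'(x)$ for the coordinate of its image under $R^{-1}$.
\end{enumerate}

Definitions (\ref{eq-Psi}) and (\ref{eq-K}) make sense in any theory, for a series $w$ and a constant vector $\gamma$ with $(w,\gamma)=0$. The total power of $\bpsi$ in a nonzero correlator is at most $3g-3+l$. So each coefficient of $\Psi_g^m$ or $K_i$ involves only finitely many coefficients of $w$, even after a translation of $x$ by an element of $zH[[z]]$. Negative powers of Novikov variables in $w$ therefore cause no convergence problems.

\begin{definition}
A series $\Theta(x)$ is \emph{admissible of weight $k$} if it is homogeneous of degree $k$ in $x-z$, $\xi_1\Theta=0$, and $(\partial+\xi_{a_\partial})\Theta=0$ for all $\partial$.
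\end{definition}

\begin{lemma}\label{lem-admissible}
If $w$ and $\gamma$ are flat, then $\Psi_g^m$ is admissible of weight $2-2g$, and $K_1,K_2$ are admissible of weight $2$.
\end{lemma}
\begin{proof}
One has $[\Xi_a,\Phi(z)]=a\star\Phi(z)/z$. Hence $\partial+\Xi_{a_\partial}$ commutes with $J_u(z)$ for flat $u$, and $\Xi_1$ commutes with every product $J_u(z)J_v(-z)$. Now apply (A) and (B).
\end{proof}

\begin{lemma}\label{lem-covariance}
Suppose that $R\gamma$ is constant. Then the series $K_i$ of $(\hat R\cA,Rw,R\gamma)$ are obtained from those of $(\cA,w,\gamma)$ by substituting $x'(x)$. The same holds for $\Psi_g^m$, provided $\Psi_{g'}^m=0$ for all $g'<g$.
\end{lemma}
\begin{proof}
The coefficients of $j_u$ are linear functions on the cone, which gives the first claim. Let $\Psi=\sum\hbar^g\Psi_g^m$. By (C) the transformed series is $\hat R(\Psi\cA)/\hat R\cA$. This is a sum over connected Feynman graphs with one distinguished vertex $\Psi$. Its lowest order in $\hbar$ comes from the trees whose other vertices have genus 0, and these trees sum to the substitution $x'(x)$.
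\end{proof}

\begin{lemma}\label{lem-w}
The solution (\ref{eq-w}) exists. Every homogeneous solution of $zq\partial_qu=\tilde h\star u$ in $q^{-1/d}\Hamb[q^{\pm1}][[z]]$ is a multiple of $z^kw$ for some $k\geq0$.
\end{lemma}
\begin{proof}
By the mirror theorem \cite{Giv96}, $1$ is a cyclic vector over $\C[q,z]$, and $u\mapsto f=(u,1)$ identifies the solutions with those of
\[
\theta^{n+1}f=q\prod_{i=1}^r\Big(d_i\prod_{j=1}^{d_i-1}(d_i\theta+jz)\Big)f,\qquad\theta=zq\partial_q.
\]
By homogeneity the exponents of $q$ in $f$ are bounded above. The largest one has the form $-j/d_i$ with $0<j<d_i$, so it is $-1/d$. The equation determines the other coefficients and gives (\ref{eq-w}).
\end{proof}

\section{The master space}\label{sec-master}

\subsection{Geometry}
By deformation invariance we may choose $X$. We present it as a divisor of class $dh$ in a smooth variety $Z$, with a map $Z\to\bar Z$, in one of two ways.

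\emph{Case I.} $Z=\bar Z$ is a complete intersection of multidegree $(d_2,\dots,d_r)$. Put $V^-=V$.

\emph{Case II}, only for $\mathbf d=(2,2,2)$. Here $\bar Z\subset\PP^{N-2}$ is an intersection of two quadrics, and $Z$ is the blow-up of the vertex of the cone over $\bar Z$ in $\PP^{N-1}$. The divisor $X$ is the double cover of $\bar Z$ branched along a general quadric section. Let $V^\pm\subset V$ be the eigenspaces of the covering involution, which extends to $Z$ and acts trivially on $H^*(Z)$. Both are nonzero, and $V^+=H_{\mathrm{prim}}(\bar Z)$.

In both cases $X\to\bar Z$ is finite, and $H^*(X)$ is the sum of $V^-$ and the image of $H^*(\bar Z)$. Let $h'$ be the hyperplane class of $\bar Z$.

Let $Y=\mathrm{Bl}_{X\times0}(Z\times\mathbb A^1)$, with exceptional divisor $E$, and let $\C^*$ act on $\mathbb A^1$ with tangent weight $t$. The fixed locus is $F=Z\sqcup X$. The normal bundle of $Z$ has class $t-dh$, and that of $X$ has Chern roots $t$ and $dh-t$. The compact one-dimensional orbit closures are the fibres of $E\to X$. The class $B=dh+t-[E]$ restricts to $t$ on $Z$ and to $dh$ on $X$. We invert $t$ and identify the equivariant cohomologies of $Y$ and $F$.

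Let $\cG$ be generated by the monodromy of the family of pairs $(Z,X)$ and, in Case II, the involution. By Picard-Lefschetz theory, the $\cG$-invariant equivariant cohomology of $Y$ is generated over $\C[t]$ by $h',h,B$, and $V^-$ has no irreducible constituent in common with the rest of $H^*(F)$.

A curve of degrees $(\beta,\delta,\ell)$ with respect to $(h',h,B)$ is weighted by $Q^\beta p^\delta(ty)^\ell$. Its anticanonical degree is $\nu\beta+\ell$, so $\deg Q=\nu$ and $\deg p=\deg y=0$. In Case I we have $\delta=\beta$; there we set $p=1$ and omit all terms written $O(p)$.

The variety $Y$ is a hypersurface of class $B$ in $\PP_Z(\mathcal O\oplus\mathcal O(X))\times\mathbb A^1$, and the two sections of this $\PP^1$-bundle have classes $B-t$ and $B-dh$. So the toric mirror theorem \cite{Giv98} applies. Write $[D]_k=\prod_{j\leq k}(D+jz)/\prod_{j\leq0}(D+jz)$ and
\begin{equation}\label{eq-I}
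I=\sum Q^\beta p^\delta(ty)^\ell\,I^Z_{\beta,\delta}\,\frac{[B]_\ell}{[B-t]_\ell\,[B-dh]_{\ell-d\delta}},
\end{equation}
where, in Cases I and II respectively,
\[
I^Z_{\beta,\delta}=\frac{\prod_{i\geq2}[d_ih]_{d_i\beta}}{[h]_\beta^N},\qquad
I^Z_{\beta,\delta}=\frac{[2h']_{2\beta}^2}{[h']_\beta^{N-1}[h]_\delta\,[h-h']_{\delta-\beta}}.
\]
Then $I=1+\tau/z+O(z^{-2})$ with $\tau=ty+O(p)\cdot(B-dh)$, where $O(p)$ is a series in $p$ alone. We take the theory of $Y$ at this point $\tau$. The mirror theorem says that $I=S^{Y*}1$.

The map $Y\to\mathbb A^1$ is proper. So for fixed genus and insertions, $t$ times an invariant is a polynomial in $t$ of degree $\mathrm{const}-\nu\beta-\ell$. Therefore
\begin{equation}\label{eq-poly}
\text{every ancestor correlator of $Y$ lies in }\cP:=\C((p))[t^{\pm1},Q^{\pm1},y^{\pm1}].
\end{equation}

The theory of $F$ is twisted by the inverse Euler class of the normal bundle. For both $Y$ and $F$ we multiply the pairing by $-t^2$ and the genus $g$ invariants by $(-t^2)^{1-g}$. This only rescales $\hbar$.

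\subsection{Localization}

\begin{lemma}\label{lem-localization}
There are a point $\sigma=(\sigma_Z,\sigma_X)$ and a power series $R(z)$ with $R^*(-z)R(z)=1$, both defined over $\C[t^{\pm1}][[Q,p,y]]$, such that $S^Y=RS^F_\sigma$, and $\cA^Y=\hat R\cA^F_\sigma$ up to a scalar. Here $S^Y$ is expanded at $z=0$. Both $\sigma$ and $R$ are homogeneous and $\cG$-invariant, and they reduce to $0$ and $1$ modulo the Novikov variables.
\end{lemma}
\begin{proof}
We follow \cite[\S3]{CGT}. In the formula of \cite{GP}, a fixed stable map consists of maps to $F$, the vertices, joined by covers of fibres of $E$, the edges. The edges of degree $k$ form a $\mu_k$-gerbe over $X$ and contribute a correspondence between $Z$ and $X$. Their tangent weights are $\omega=\pm(t-dh)/k$, and the sign depends only on the component of $F$. So every node on an edge has an invertible smoothing weight, and a flag contributes $1/(\omega-\psi)$.

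Call a vertex essential if it is not contracted by the map to $\Mbar_{g,l}$. Removing the essential vertices leaves genus 0 trees of three kinds: tails, legs leading to a marking, and bridges between two flags. Denote their sums by $\mathbf t(\psi)$, $L(\psi)$ and $C(\psi,\psi')$. They do not depend on $(g,l)$. We include $\tau$ in $\mathbf t$ and the identity in $L$.

The same trees occur when genus 0 descendants are localized. A marking with insertion $1/(-z-\psi)$ at the end of an edge contributes $1/(\omega-z)$, which is the flag factor at $\psi=z$. Consequently $-zS^Y(z)^{-1}1$ is the point of the descendant cone of $F$ with coordinate $\mathbf t$, and $S^Y(z)^{-1}\alpha$ is the tangent vector there with nonnegative part $L(z)\alpha$. This tangent space is $(S^F_\sigma)^{-1}H[[z]]$ for a unique $\sigma$. Hence $R^{-1}:=S^F_\sigma(S^Y)^{-1}$ is a symplectic power series, and
\begin{equation}\label{eq-legs}
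[S^F_\sigma L]_+=R^{-1},\qquad[S^F_\sigma(\mathbf t-z)]_+=-zR^{-1}1.
\end{equation}
Let $\eta=\sum e_a\otimes e^a$. In both theories the two-point descendant function at $(-z,-z')$ is $\big(\eta-(S^{-1}(z)\otimes S^{-1}(z'))\eta\big)/(z+z')$. Localizing it on $Y$, and separating the graphs with both markings on one vertex, gives
\begin{equation}\label{eq-bridges}
\big[(S^F_\sigma(z)\otimes S^F_\sigma(z'))C\big]_+=\frac{\eta-(R^{-1}(z)\otimes R^{-1}(z'))\eta}{z+z'}.
\end{equation}
Finally, convert the descendants at each essential vertex into ancestors at $\sigma$. This applies $[S_\sigma^F\,\cdot\,]_+$ at each flag. By (\ref{eq-legs}) and (\ref{eq-bridges}), the result is the graph sum for $\hat R\cA^F_\sigma$.
\end{proof}

By (A), $R^{-1}$ takes flat sections for $Y$ to flat sections for $F$, and $R(0)$ conjugates the operators $a_\partial\star$ of the two theories. We mark the twisted theory of $X$ at $\sigma_X$ by a prime.

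\begin{lemma}\label{lem-limit}
The class $\sigma_X$ is ambient, and its component in $H^0$ vanishes at $Q=0$. The primed correlators contain no positive powers of $t$, and their $t^0$ terms are the correlators of $X$ at
\begin{equation}\label{eq-q}
q=Qp\Big(\frac{-y}{1+y}\Big)^d(1+O(p)).
\end{equation}
Moreover $R^{-1}1|_X=(1+y)^{-1}+O(p)+O(t^{-1})$.
\end{lemma}
\begin{proof}
The class $\sigma_X$ is $\cG$-invariant, hence ambient. At $Q=0$, Lemma \ref{lem-localization} and (\ref{eq-I}) give
\[
e^{\sigma_X/z}R^{-1}(-z)1|_X=\sum_{\delta,\ell}\frac{p^\delta(ty)^\ell\,[dh]_\ell}{[h]_\delta\,[0]_\delta\,[dh-t]_\ell\,[0]_{\ell-d\delta}},
\]
with $\delta=0$ in Case I. For $h=0$ the right side is regular at $z=0$, which proves the claim about $H^0$. By homogeneity, $\sigma_X$ and $R^{-1}1|_X$ then have no positive powers of $t$. For $t\to\infty$ the right side is $(1+y)^{-1-dh/z}+O(p)$. This gives $R^{-1}1|_X$, and shows that $\sigma_X$ tends to $(-d\log(1+y)+O(p))h$ plus a scalar. It remains to note that the twisting class in genus $g$ and degree $\beta$ is $(-t^2)^{g-1}(-t)^{-d\beta}(1+O(t^{-1}))$.
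\end{proof}

\subsection{Flat sections}

\begin{lemma}\label{lem-gamma}
Each $\gamma\in V^-$, extended by zero on $Z$, is flat for $Y$ and satisfies $R\gamma=\gamma$. Each $\gamma\in V$ is flat for the primed theory.
\end{lemma}
\begin{proof}
The operators $a_\partial\star$ and $R$ preserve $V^-$ by $\cG$-invariance. The class $t\gamma$ is the push-forward to $Y$ of the pull-back of $\gamma$ to $E$, so it has compact support. Hence the matrix of $a_\partial\star$ on $V^-$ is a linear form in $t$, $ty$ and $Q$, with coefficients depending on $p$. Nonconstant fixed maps with $\ell=0$ lie in $Z$, where $\gamma$ vanishes. So the matrix does not depend on $Q$. At $Q=0$ it is conjugate to cup product with $a'_\partial$, an ambient class without $H^0$ component. Thus it is zero.

By Schur's lemma, $a'_\partial\star$ acts on $V$ by a scalar $s_\partial$. The operator $\rho=R^{-1}|_{V^-}$ satisfies $z\partial\rho=s_\partial\rho$. Setting $z=0$ gives $s_\partial=0$, and then $\rho=1$.
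\end{proof}

\begin{proposition}\label{prop-wY}
The theory of $Y$ has a homogeneous $\cG$-invariant flat section
\[
w^Y\in(Qp)^{-1/d}H^*(F)\otimes\cP[[z]]
\]
such that $(w^Y,1)|_{z=0}$ is a nonzero constant times $(Qp)^{-1/d}y^{-1}$. Each of its terms $Q^{\beta-1/d}z^k$ satisfies $\nu\beta+k\geq0$.
\end{proposition}
\begin{proof}
Let $M=Q^{h'/z}p^{h/z}y^{B/z}$, and consider polynomials in the operators $z\partial$ with coefficients in $\C[[p]][t,z,Q,ty]$. We have $z\partial(MS^*\alpha)=MS^*(a_\partial\star\alpha)$, and the invariant cohomology is generated by divisors. By induction on the degree, for each invariant class $\alpha$ there is such an operator $P_\alpha$ with $P_\alpha(MI)=MS^*\alpha$. If a series $f^Y$ is killed by every operator that kills $MI$, then $(w^Y,\alpha)=P_\alpha f^Y$ defines a flat section. We construct such a series.

Put $\lambda=t/z$. Up to a constant, the restriction of $MI$ to a point of $Z$ has at $Q^\beta p^\delta y^s$, with $s=\lambda+\ell$, the coefficient
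\begin{equation}\label{eq-gamma}
z^{-\nu\beta}\lambda^s\,c(\beta,\delta)\,\frac{\Gamma(s+1)}{\Gamma(s-\lambda+1)\,\Gamma(s-d\delta+1)}.
\end{equation}
Here, in Cases I and II respectively,
\[
c=\frac{\prod_{i\geq2}\Gamma(d_i\beta+1)}{\Gamma(\beta+1)^N},\qquad
c=\frac{\Gamma(2\beta+1)^2}{\Gamma(\beta+1)^{N-1}\Gamma(\delta+1)\,(\delta-\beta)!}.
\]
Fix the integer $k=\delta-\beta$. An operator killing $MI$ gives a linear recurrence for (\ref{eq-gamma}) with finitely many terms, valid for all large integers $\beta$ and $\ell$. Ratios of terms are rational functions of $(\beta,s)$, so the recurrence holds identically. It still holds if each factor $\Gamma(u+1)$ in $c$ is replaced by $e^{\pi\sqrt{-1}u}/\Gamma(-u)$, the factorial $(\delta-\beta)!$ being kept.

Make this replacement, take the residues at $s=-1-i$ for $i\geq0$, and put $\beta=-1/d-b$ with $b\in\mathbb Z$. The last Gamma factor in (\ref{eq-gamma}) becomes $1/(d(b-k)-i)!$. So only the terms with $0\leq k\leq b$ and $0\leq i\leq d(b-k)$ survive. Up to an overall factor, we obtain
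\[
f^Y=(Qp)^{-1/d}y^{-1}\sum_{b\geq0}\Big(\frac{z^\nu}{Qp}\Big)^b\sum_{k=0}^b\sum_{i=0}^{d(b-k)}c_{b,k,i}\,p^ky^{-i}\prod_{j=1}^i\Big(1+\frac{jz}t\Big),
\]
with $c_{b,k,i}\in\C$ and $c_{0,0,0}\neq0$. In Case I only $k=0$ occurs. All the claims follow from this formula.
\end{proof}

\begin{lemma}\label{lem-wprime}
The flat section $w'=R^{-1}w^Y$ is supported on $X$ and is ambient. After multiplying $w^Y$ by a constant, $w'=w+O(t^{-1})$, with $q$ as in (\ref{eq-q}).
\end{lemma}
\begin{proof}
For $\partial=y\partial_y$, the operator $a_\partial\star$ of the component $Z$ is $t$ modulo the Novikov variables, so it is invertible. The flatness equation then forces $w'|_Z=0$, order by order in $z$. By $\cG$-invariance $w'|_X$ is ambient.

The series $Q^{1/d}w'$ is homogeneous of degree $n$, and its terms $Q^\beta z^k$ have $\nu\beta+k\geq0$. So $w'$ has a highest term $t^ju$ in $t$. The operator $a'_\partial\star$ has no positive powers of $t$. Its $t^0$ term is $(\partial\log q)h\star$ plus a scalar, and it kills $V$, so it equals $(\partial\log q)\tilde h\star$. By Lemma \ref{lem-w} and homogeneity, $u$ is a multiple of $z^{-j}w$ and $j\leq0$. The multiple is constant, by flatness in $p$ and $y$. Finally $(w'(z),R^{-1}(-z)1)=f^Y$ has a nonzero $t^0$ term, so $j=0$.
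\end{proof}

\section{The pole at $y=-1$}\label{sec-poles}

Restrict the variable of $\cA^Y$ to $x=x^++x^-$, where $x^-\in V^-[z]$ and $x^+$ is pulled back from $H^*(\bar Z)[z]$. Let $x'$ be the component of $x'(x)$ on $X$.

\begin{lemma}\label{lem-xprime}
At $Q=0$,
\[
x'-z=\frac{x^+-z}{1+y}+x^-+O(p)+O(t^{-1}),
\]
and no positive powers of $t$ occur.
\end{lemma}
\begin{proof}
At $Q=0$ all curves are contracted by $Y\to\bar Z$, so $R$ is linear over $H^*(\bar Z)$. Lemmas \ref{lem-limit} and \ref{lem-gamma} now give the constant and linear terms.

The other terms arise by applying $R^{-1}$ to genus 0 correlators with one output and with inputs $\alpha_1\bpsi^{i_1},\dots,\alpha_l\bpsi^{i_l}$, where $\sum i_s\leq l-2$. Such a term is homogeneous of degree
\[
1-\sum(1-i_s-\deg\alpha_s)\leq\sum\deg\alpha_s-1.
\]
Pair it with $\alpha_0\in H^*(X)$, write $R^{-1}=S^F_\sigma(S^Y)^{-1}$, and localize. All the curves involved lie over one point of $\bar Z$. So the product of $\alpha_0,\dots,\alpha_l$ is pulled back from a fibre power of $X$ over $\bar Z$, which has dimension $n$. Hence the term has cohomological degree at least $\sum\deg\alpha_s$, and it is $O(t^{-1})$.
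\end{proof}

For $\gamma\in V$, form the series (\ref{eq-Psi}) and (\ref{eq-K}) in the primed theory, using $w'$ and $\gamma$. We consider two situations.
\begin{enumerate}
\item[(a)] $\Psi'^m_{g'}=0$ for all $g'<g$. Put $\Theta'=\Psi'^m_g$ and $c=1$.
\item[(b)] $\mathbf d=(2,2,2)$ and $\Psi'^0_0=0$. Put $\Theta'=K'_2\Psi'^0_1-\kappa K'_1$ with $\kappa\in\C$, and $(g,m,c)=(1,0,3)$.
\end{enumerate}
By Lemma \ref{lem-admissible}, $\Theta'$ is admissible of weight $c+1-2g$. It is linear in $\gamma$, and as a function of $(\gamma,x)$ it is invariant under $\mathrm O(V)$ or $\mathrm{Sp}(V)$. In particular, if it is nonzero for some $\gamma$, it is nonzero for every $\gamma\neq0$. By Lemmas \ref{lem-limit} and \ref{lem-wprime} we can write
\[
\Theta'=\sum_{\beta\in\mathbb Z}\sum_{j\geq0}Q^{\beta-c/d}\,t^{-j}\,\Theta_{\beta,j},
\]
and the part with $j=0$ is the corresponding series for $X$ itself.

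A monomial of $\Theta_{\beta,j}$ has an odd number $2k-1\geq1$ of primitive variables. Define its \emph{excess} $e$ by summing $i$ over its primitive variables $x_i^a$, and $i+\deg e_a-1$ over its ambient ones. The dimension constraint reads
\begin{equation}\label{eq-dimension}
\nu\beta=k(n-2)+(n-3)(g-1)+m+e+j.
\end{equation}
Write $x_i^1$ and $x_i^h$ for the variables dual to $1$ and $h$. Since $\xi_1\Theta_{\beta,j}=0$, the monomials of lowest order in $\Theta_{\beta,j}$ do not contain $x_0^1$, so they have $e\geq0$. Thus $\beta$ is bounded below.

\begin{proposition}\label{prop-pole}
Suppose $\Theta'\neq0$, and let $(\beta,j)$ be lexicographically least with $\Theta_{\beta,j}\neq0$. Then $Q^{\beta-c/d}\Theta_{\beta,j}=q^{\beta-c/d}P(x)$, where $P$ has constant coefficients. The monomials of lowest order in $P$ contain none of $x_0^1$, $x_1^1$, $x_0^h$. If $\gamma\in V^-$, and a monomial of $P$ has $k^-$ variables dual to $V^-$, then
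\begin{equation}\label{eq-pole}
d\beta\leq2g-1+k^-.
\end{equation}
\end{proposition}
\begin{proof}
The term of order $Q^0t^0$ in $\xi_{a'_\partial}$ is $(\partial\log q)\xi$, where $\xi$ is the field $\xi_h$ formed with the cup product. Put $U=Q^{\beta-c/d}\Theta_{\beta,j}$. Admissibility gives $\partial U=-(\partial\log q)\xi U$. For $\partial=Q\partial_Q$ this says $-\xi U=(\beta-c/d)U$. The other equations then show that $U/q^{\beta-c/d}$ is constant. The claim about the lowest monomials follows from $\xi_1P=0$, from homogeneity in $x-z$, and from the equation for $\xi P$.

Let $\gamma\in V^-$, and form $\Theta^Y$ from $(\cA^Y,w^Y,\gamma)$ in the same way as $\Theta'$. Both $w'$ and $\gamma$ are supported on $X$, so Lemmas \ref{lem-covariance} and \ref{lem-localization} give $\Theta^Y(x)=\Theta'(x')$. Take the lowest power of $Q$, then the highest power of $t$, and then the lowest power of $p$. By (\ref{eq-q}), Lemma \ref{lem-xprime} and homogeneity, the resulting coefficient is
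\[
\Big(\frac{-y}{1+y}\Big)^{d\beta-c}(1+y)^{2g-1-c}\,P\big(x^++(1+y)x^-\big).
\]
The given monomial therefore appears with a nonzero multiple of $y^{d\beta-c}(1+y)^{2g-1+k^--d\beta}$. By (\ref{eq-poly}) and Proposition \ref{prop-wY}, this is a Laurent polynomial in $y$. Hence (\ref{eq-pole}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-constraints} (i)]
We prove $\Psi'^m_g=0$ by induction on $g$, in Case I and, when it applies, in Case II. The hypothesis for $g$ implies the hypothesis for all $g'<g$, so we are in situation (a). Suppose $\Theta'\neq0$. Take $0\neq\gamma\in V^-$ and a monomial of lowest order in $P$. Since $k^-\leq2k-1$, inequality (\ref{eq-pole}) gives $\nu\beta\leq(n-\hat c)(k+g-1)$. Together with (\ref{eq-dimension}) this yields
\[
0\geq k(\hat c-2)+(\hat c-3)(g-1)+m\geq m+1-(3-\hat c)g,
\]
a contradiction. Taking the $t^0$ term gives $\Psi_g^m=0$.
\end{proof}

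\begin{proof}[Proof of Theorem \ref{thm-constraints} (ii)]
We work in Case II and situation (b). For $x=x_0\in V$, the linear term of $K_1$ is $-q^{-1/2}(\gamma,x_0)$. By invariance and homogeneity, the linear term of $K_2\Psi_1^0$ is a constant multiple of it. Let $\kappa$ be this constant.

Suppose $\Theta'\neq0$. Take $0\neq\gamma\in V^-$ and a monomial of lowest order in $P$. Since $\nu=n-2$, (\ref{eq-dimension}) and (\ref{eq-pole}) become
\[
(n-2)(\beta-k)=e+j,\qquad2\beta\leq1+k^-\leq2k.
\]
So $e=j=0$ and $\beta=k$. As $x_0^1$, $x_1^1$ and $x_0^h$ are absent, the monomial involves only $x_0\in V$. By the choice of $\kappa$ we have $k\geq2$.

By invariant theory, the restriction of $P$ to $x_0\in V$ is then a nonzero multiple of $(\gamma,x_0)(x_0,x_0)^{k-1}$, and this polynomial is nonzero. Expand it in an orthonormal or symplectic basis adapted to $V^-\oplus V^+$. Since $k\geq2$ and $V^+\neq0$, one of its monomials involves a variable dual to $V^+$. For that monomial $1+k^-<2k=2\beta$, which contradicts (\ref{eq-pole}).

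Hence $K_2\Psi_1^0=\kappa K_1$. Finally $K_2$ is invertible, because $K_2(0)=-q^{-1}$.
\end{proof}

\section{Cubic fourfolds}\label{sec-cubic}

Let $\mu$ act on $H^{a,b}(X)$ by $a-n/2$.

\begin{theorem}[\cite{OAIa}; see also \cite{LW}]\label{thm-virasoro}
The total descendant potential of a smooth complete intersection in projective space is annihilated by the quantizations $L_k$, $k\geq-1$, of
\[
z^{-1}\big(z(z\partial_z+\tfrac12+\mu)+c_1\cup\big)^{k+1},
\]
where the constant $\chi/16-\mathrm{str}(\mu^2)/4$ is added to $L_0$.
\end{theorem}

Let $X$ be a cubic fourfold. Conjugation by $S$ gives constraints on $\cA$, up to scalars, with the operators $z^{-1}\cD^{k+1}$, where
\[
\cD=z(z\partial_z+\tfrac12+\mu)+U,\qquad U=3h\star.
\]
We have $h^{\star5}=27q\,h^{\star2}$. So $U$ has three simple nonzero eigenvalues $u_i$, with idempotents $\epsilon_i$. Its generalized kernel is $H_0=\C\epsilon\oplus V\oplus\C\pi$, where
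\[
\epsilon=1-\frac{h^{\star3}}{27q},\qquad\pi=\frac{h^{\star4}-27qh}{3}=q^{1/3}w(0),\qquad U\epsilon=-\frac{\pi}{3q}.
\]
Here $\dim V=22$, and $\mu$ has the eigenvalues $1$ and $-1$ once each on $V$. Define $\mu_0$ on $H_0$ by $\mu_0\epsilon=-\epsilon$, $\mu_0\pi=\pi$ and $\mu_0|_V=\mu$.

\begin{lemma}\label{lem-split}
There is a homogeneous symplectic series $T(z)=1+O(z)$ over $\C[q^{\pm1}]$, equal to the identity on $V$ and with $T\pi=q^{1/3}w$, such that $\hat T^{-1}\cA$ is the product of three potentials of a point and a potential $\cA_0$ on $H_0$. The latter satisfies the Virasoro constraints of $\cD_0=z(z\partial_z+\frac12+\mu_0)+U$.
\end{lemma}
\begin{proof}
The recursion in Lemma \ref{lem-w} also gives a solution $w^\dagger=q^{-2/3}(\pi+O(z))$. By homogeneity, $\cD w=\frac32zw$ and $\cD w^\dagger=\frac12zw^\dagger$. Put
\[
T\epsilon=\frac{q^{2/3}w^\dagger-q^{1/3}w}{3qz}.
\]
Its value $v$ at $z=0$ satisfies $Uv=-\pi/(3q)$ and $(v,1)=0$, so $v=\epsilon$. Since $u_i$ is simple and $\mu$ is skew, there is a unique series $T\epsilon_i=\epsilon_i+O(z)$ with $\cD T\epsilon_i=(u_i+z/2)T\epsilon_i$. By this uniqueness $T$ is defined over $\C[q^{\pm1}]$. The operator $T^{-1}\cD T$ is the direct sum of $\cD_0$ and the three operators $z(z\partial_z+\frac12)+u_i$.

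The pairing $(u(-z),v(z))$ of two flat sections does not depend on $q$. Hence $w$ and $w^\dagger$ are isotropic, and by homogeneity their pairing is a multiple of $z$. Solutions for different eigenvalues are orthogonal, and each $T\epsilon_i$ has constant norm. So $T$ is symplectic.

By the Chinese remainder theorem, the restriction of $T^{-1}\cD^{k+1}T$ to any one block, extended by zero, is a $z$-adic limit of polynomials in $T^{-1}\cD T$. By the bound on the powers of $\bpsi$, the potential $\hat T^{-1}\cA$ thus satisfies the constraints of each block separately, up to scalars. The Virasoro commutation relations remove the scalars. A similar separation of blocks is used in \cite{OAIb}. The constraints of a point determine the dependence on the variables of its block, which gives the factorization.
\end{proof}

The series $\hat T^{-1}\cA$ is the potential of a cohomological field theory with unit \cite{PPZ}. Hence $\cA_0$ satisfies the dilaton equation, with unit $\epsilon$, and the equations coming from tautological relations. It is invariant under $\mathrm O(V)$. The genus 2 computation below is modelled on that of Maulik and Pandharipande \cite{MP} for Enriques surfaces.

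\begin{proof}[Proof of Theorem \ref{thm-constraints} (iii)]
All correlators in this proof are those of $\cA_0$.

\emph{Genus 0.} By part (i) and Lemma \ref{lem-covariance}, the primary potential satisfies $\partial_\gamma F_0=(\pi,x_0)(\gamma,x_0)$. So at every point $\gamma\star\gamma'=(\gamma,\gamma')\pi$ and $\gamma\star\pi=0$, and by associativity $\pi\star\pi=0$. The primary potential is therefore cubic.

\emph{Genus 1.} Let $G$ be the primary potential. The constant in $L_0$ is $24/16-4/4=1/2$, and it cancels the term $-\frac12\langle\bpsi\epsilon\rangle_1=-\frac12$. So $L_{-1}$, $L_0$ and $\mathrm O(V)$-invariance show that $G$ depends only on $s=\frac12(v,v)$, where $v$ is the component of $x_0$ in $V$. Since $T$ is homogeneous over $\C[q^{\pm1}]$, the correlator $\langle\gamma,\gamma'\rangle_1$ could only occur with $q^\beta$ for $3\beta=2$. Thus $G_s(0)=0$.

\emph{Genus 2.} Let $\lla\cdots\rra$ denote ancestors at a point $\tau\in V^{2,2}$. There $S=e^{\tau\star/z}$ commutes with $\cD_0$, so the same constraints hold. Let $v\in V^{2,2}$. The constraint $L_0$ and the dilaton equation give $\lla\bpsi v,\pi\rra_2=0$.

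Apply the Belorousski-Pandharipande relation \cite{BP} to $(v,v,v)$. Since $v^{\star3}=0$ and the four-point genus 0 correlators vanish, it expresses
\[
\lla v,\bpsi(v\star v)\rra_2-\lla\bpsi v,v\star v\rra_2
\]
through primary correlators of genus $\leq1$, contracted along stable graphs with two edges. Give $\epsilon$, $V$, $\pi$ the charges $-1$, $0$, $1$. A nonzero primary correlator of genus $g\leq1$ has total charge $g-1$. The sum of $g-1$ over the vertices of such a graph is $-1$, while its legs and edges have total charge $0$. So all these terms vanish. It follows that $\lla\bpsi\pi\rra_2$ is constant on $V^{2,2}$.

Put $\Delta G=22G_s+2sG_{ss}$ and $|\nabla G|^2=2sG_s^2$. Mumford's relation on $\Mbar_{2,1}$ (see \cite{Get}) and the constraint $L_1$ read
\begin{gather*}
\lla\bpsi^2\epsilon\rra_2=\tfrac1{10}\Delta G+\tfrac7{10}|\nabla G|^2,\\
\tfrac34\lla\bpsi^2\epsilon\rra_2+2\lla\bpsi\,U\epsilon\rra_2=\tfrac18\big(\Delta G+|\nabla G|^2\big)-G_s.
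\end{gather*}
The last term comes from $H^{3,1}\oplus H^{1,3}$. Hence $(sG_s)_s-8sG_s^2$ is constant. Since $G_s(0)=0$, the constant is zero. Looking at the lowest power of $s$ then gives $G_s=0$.

Finally, $\Coeff_{z^0}\{J_\pi(z)J_\gamma(-z)\}=\hbar\,\Xi_\gamma$. By (A), the genus 1 part of $\cA_0^{-1}\Xi_\gamma\cA_0$ is minus the derivative of $G+F_1$ as the base point moves along $\gamma$. This derivative vanishes, because the topological recursion relations express $F_1$ through $dG$ and the constant product $\star$. Lemma \ref{lem-covariance} gives $\Psi_1^0=0$.
\end{proof}

\section{Reconstruction}\label{sec-reconstruction}

\begin{proposition}\label{prop-recursion}
Suppose $\hat c\geq2$, and suppose that $g\leq1$ or $(3-\hat c)g<1$. Then Theorem \ref{thm-constraints} determines all ancestor invariants of genus $\leq g$ recursively from those with only ambient insertions.
\end{proposition}
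\begin{proof}
Write $(w,1)=\sum f_kz^k$, so that $f_0=q^{-1/d}$. At $x=0$ we have $j_w(z)=-z(w(-z),1)$ and $j_\gamma=0$. So the part of order $l$ in $\Psi_g^m$ is
\begin{equation}\label{eq-recursion}
-\frac1{l!}\sum_{k\geq0}(-1)^kf_k\,\langle\gamma\bpsi^{m+k},x(\bpsi),\dots,x(\bpsi)\rangle_{g,l+1}
\end{equation}
plus terms built from correlators of lower genus and from genus $g$ correlators with at most $l$ insertions. Solve for the term $k=0$. Use induction on $g$, then on $l$, and then descending induction on $m$, which is bounded by $3g-2+l$.

For $\mathbf d=(2,2,2)$, the series $K_1$ and $K_2$ involve only genus 0, and it remains to find $\kappa$. The linear term of the constraint expresses $\kappa$ through the degree 1 invariant $\langle\gamma,\gamma'\rangle_1$, ambient invariants and genus 0 invariants. Reduced genus 1 invariants vanish in degree 1, because their moduli space is empty. So \cite[Theorem 1A]{Zin08} expresses $\langle\gamma,\gamma'\rangle_1$ through genus 0 invariants.
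\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\hat c\geq2$. By \cite[Theorem 1.1]{Hu22} and the topological recursion relations, the given data determine the genus 1 ancestors with ambient insertions. Proposition \ref{prop-recursion} gives the others.

Cubic threefolds and odd dimensional intersections of two quadrics are covered by \cite[Theorem 1.2]{Hu22}. Quadrics and even dimensional intersections of two quadrics have generically semisimple quantum cohomology (see \cite{Hu21} for the latter), so the formula of \cite{DZ} applies.
\end{proof}

\begin{remark}\label{rem-check}
We record some checks, which are not used in the proofs. Write $q^{1/d}w=\sum w_kz^k$. For $\nu\geq3$, the linear term of the equation $\Psi_1^0=0$ is
\begin{equation}\label{eq-twopoint}
\langle\gamma,\gamma'\rangle_1=(\gamma,\gamma')\Big(\langle w_1\rangle_1+\frac1{24}\mathrm{str}(w_2\star)-(w_0,w_2)\Big).
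\end{equation}
In degree 1 one can also compute directly on the variety of lines. If $\mathrm{pr}$ is the projection from the universal line and $\mathcal N$ is its normal bundle in $X$, then
\[
\langle\alpha_1,\dots,\alpha_l\rangle_{1}=-\frac q{24}\int\mathrm{pr}_*c_{n-2}(\mathcal N)\prod_i\mathrm{pr}_*\mathrm{ev}^*\alpha_i.
\]
For the quartic fivefold, the bracket in (\ref{eq-twopoint}) is $(-\frac{85}4+\frac{47}4+\frac12)q=-9q$, and the direct computation also gives $-9q$. For the fivefold of multidegree $(2,2,2)$, the bracket is $(-2+\frac54+\frac12)q=-q/4$, while the direct computation gives $-q/3$. So $\kappa=1/12$ in this case, and the strict inequality in Theorem \ref{thm-constraints} (i) cannot be relaxed.
\end{remark}

\begin{thebibliography}{OAIa}
\small
\bibitem[ABPZ]{ABPZ} H. Arg\"uz, P. Bousseau, R. Pandharipande, D. Zvonkine, Gromov-Witten theory of complete intersections via nodal invariants, J. Topol. 16 (2023), 264--343.
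\bibitem[BP]{BP} P. Belorousski, R. Pandharipande, A descendent relation in genus 2, Ann. Scuola Norm. Sup. Pisa 29 (2000).
\bibitem[CG]{CG} T. Coates, A. Givental, Quantum Riemann-Roch, Lefschetz and Serre, Ann. of Math. 165 (2007).
\bibitem[CGT]{CGT} T. Coates, A. Givental, H.-H. Tseng, Virasoro constraints for toric bundles, arXiv:1508.06282.
\bibitem[DZ]{DZ} B. Dubrovin, Y. Zhang, Bihamiltonian hierarchies in 2D topological field theory at one-loop approximation, Comm. Math. Phys. 198 (1998).
\bibitem[FL17]{FL17} H. Fan, Y.-P. Lee, Towards a quantum Lefschetz hyperplane theorem in all genera, arXiv:1712.03573.
\bibitem[FL18]{FL18} H. Fan, Y.-P. Lee, Variations on the theme of quantum Lefschetz, arXiv:1812.01732.
\bibitem[Get]{Get} E. Getzler, Topological recursion relations in genus 2, in: Integrable systems and algebraic geometry, World Scientific, 1998.
\bibitem[Giv96]{Giv96} A. Givental, Equivariant Gromov-Witten invariants, Internat. Math. Res. Notices (1996).
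\bibitem[Giv98]{Giv98} A. Givental, A mirror theorem for toric complete intersections, Progr. Math. 160 (1998).
\bibitem[Giv01]{Giv01} A. Givental, Gromov-Witten invariants and quantization of quadratic Hamiltonians, Mosc. Math. J. 1 (2001).
\bibitem[GP]{GP} T. Graber, R. Pandharipande, Localization of virtual classes, Invent. Math. 135 (1999).
\bibitem[GZZ]{GZZ} S. Guo, Q. Zhang, Y. Zhou, Wall-crossing formula and genus-one Virasoro conjecture for Fano complete intersections, arXiv:2608.29870.
\bibitem[Hu15]{Hu15} X. Hu, Big quantum cohomology of Fano complete intersections, arXiv preprint, 2015.
\bibitem[Hu21]{Hu21} X. Hu, Big quantum cohomology of even dimensional intersections of two quadrics, arXiv preprint, 2021.
\bibitem[Hu22]{Hu22} X. Hu, On genus 1 Gromov-Witten invariants of Fano complete intersections, arXiv preprint, 2022.
\bibitem[LW]{LW} X. Liu, C. Wang, An AI-generated proof of Virasoro conjecture for Gromov-Witten invariants, arXiv:2612.22837.
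\bibitem[MP]{MP} D. Maulik, R. Pandharipande, New calculations in Gromov-Witten theory, Pure Appl. Math. Q. 4 (2008).
\bibitem[OAIa]{OAIa} OpenAI, Virasoro constraints for projective complete intersections, preprint, September 2026, github.com/openai/math.
\bibitem[OAIb]{OAIb} OpenAI, Virasoro constraints under projectivization, preprint, October 2026, github.com/openai/math.
\bibitem[PPZ]{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine, Relations on $\Mbar_{g,n}$ via 3-spin structures, J. Amer. Math. Soc. 28 (2015).
\bibitem[Pop]{Pop} A. Popa, The genus one Gromov-Witten invariants of Calabi-Yau complete intersections, arXiv:1007.3534.
\bibitem[Zin08]{Zin08} A. Zinger, Standard versus reduced genus-one Gromov-Witten invariants, Geom. Topol. 12 (2008).
\bibitem[Zin09]{Zin09} A. Zinger, The reduced genus 1 Gromov-Witten invariants of Calabi-Yau hypersurfaces, J. Amer. Math. Soc. 22 (2009).
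\end{thebibliography}

\end{document}
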